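\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Fx}{F^\times}
\newcommand{\Fh}{\widehat{F^\times}}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zf}{Z^{\rm face}}
\newcommand{\Ze}{Z^{\rm edge}}
\title{Face state-integrals and point counts over local fields}
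\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Garoufalidis and Kashaev attach to each local field $F$ a state-integral on the faces of an ordered ideal triangulation. They conjecture that it is generically a count of $F$-points on the $A$-polynomial curve. We prove this for every ordered triangulation of a knot exterior in an integral homology sphere. The integral is a sum over the $F$-rational solutions of the gluing equations with prescribed longitude eigenvalue, weighted by the inverse norm of the $1$-loop invariant. It diverges exactly when one of these solutions is degenerate. The proof identifies the character variables of the integral with the reversed face system in Kambampati's face--edge duality. We also evaluate the $F^\times$-valued edge integral, obtain exact counts over residue fields and real periods, and extend the face formula to rational homology solid tori. Independence of the triangulation is not claimed.
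\end{abstract}

\section{Introduction}
A quantum dilogarithm on a self-dual abelian group gives a state-integral with one variable on each face of an ordered triangulation. The group $\R$ gives the Teichm\"uller TQFT \cite{AK}. Garoufalidis and Kashaev \cite{GK} found a quantum dilogarithm on $\Fh\times\Fx$ for every local field $F$, and built from it a face integral and two edge integrals. In the introduction to \cite{GK} they conjecture that, for a manifold with torus boundary, these integrals are generically expressed by counting $F$-points on the $A$-polynomial curve. They also conjecture that the periods arising for $F=\R$ live on that curve.

The face integral contains neither shapes nor peripheral curves, so the first task is to find them. Each face carries an element of $\Fx$ and a character. We show that integrating out the characters produces a second element of $\Fx$ on each face, subject to the face equations for the reversed vertex order. Such pairs of face assignments are the subject of Kambampati's duality \cite{Kam}, which converts them into solutions of the homogeneous edge and longitude equations.

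Since $\Fx$ has torsion and is usually not divisible, the duality is needed over $\Z$. The index two found in \cite{Kam} then has a concrete effect. The integral fixes an eigenvalue of the longitude in $\mathrm{SL}_2$, and not only its square.

\subsection{Conventions and notation}
Except in Section~\ref{sec:torsion}, $M$ is the oriented exterior of a knot in an integral homology sphere, with meridian $\mu$ and preferred longitude $\lambda$. Put $X=M/\partial M$. Fix an ordered ideal triangulation $\mathcal T$ with $N$ tetrahedra, hence $2N$ faces and $N$ edges. Tetrahedron $i$ has vertices $0<1<2<3$ and a sign $\eps_i$. For a function $x$ on faces, $x_{ik}$ is its value on the face opposite vertex $k$. We drop $i$ when working in one tetrahedron. The signs $\eps_i(-1)^k$ of two paired faces are opposite.

The three pairs of opposite edges have the following types.
\[
\begin{array}{c|ccc}
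&01\mid23&02\mid13&03\mid12\\\hline
\eps_i=+1&z&z'&z''\\
\eps_i=-1&z&z''&z'
\end{array}
\]
Orient the cusp so that $z,z',z''$ run counterclockwise in each cusp triangle. Let $u=(u_i,u_i',u_i'')_i$ take values in an abelian group, and let $\gamma$ be a closed normal curve in the cusp. Define $h_\gamma(u)$ as the product of the values at the corners cut off on the left of $\gamma$, divided by the product of those cut off on its right. For $\Z$, $\Q$ and $\R$ we write this additively.

A small loop around an end of an edge $e$ gives $h_e$, the product of the values around $e$. The product of all $h_e$ is $\prod_i(u_iu_i'u_i'')^2$. We therefore omit one edge and call the others $h_1,\dots,h_{N-1}$. Put
\[
J=\{u\in\Z^{3N}:u_i+u_i'+u_i''=0\},\qquad
\omega(u,v)=\sum_i(u_iv_i''-u_i''v_i).
\]
The form $\omega$ is unimodular.

\begin{lemma}[Symplectic identity and flattenings]\label{lem:nz}
The functionals $h_1,\dots,h_{N-1},h_\mu,h_\lambda$ are independent on $J\otimes\Q$. For one orientation of $\lambda$, fixed from now on,
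\begin{equation}
\omega(u,v)=\tfrac12\bigl(h_\mu(u)h_\lambda(v)-h_\lambda(u)h_\mu(v)\bigr)
\label{eq:nz}
\end{equation}
whenever $u,v\in J\otimes\R$ are killed by every $h_e$. There is $f\in\Z^{3N}$ with $f_i+f_i'+f_i''=1$, $h_e(f)=2$ for all $e$, and $h_\mu(f)=h_\lambda(f)=0$.
\end{lemma}
\begin{proof}
By \cite[Theorem~2.2]{NZ} and \cite[Theorem~4.1]{Neumann}, the edge rows span an isotropic subspace of dimension $N-1$. The two peripheral rows are orthogonal to it and pair to $\pm2$ with each other. They therefore form a basis of its symplectic reduction, and \eqref{eq:nz} is the form written in the dual basis. The flattening $f$ is supplied by \cite[Lemma~6.1]{Neumann}. These results hold for any oriented manifold with torus boundary and any peripheral basis.
\end{proof}

The \emph{gluing scheme} $V$ is defined over $\Z$ by
\[
z_i\ne0,1,\qquad z_i'=\frac1{1-z_i},\qquad z_i''=1-\frac1{z_i},\qquad h_1(z)=\dots=h_{N-1}(z)=1.
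\]
A \emph{signed monomial} is an expression $\pm\prod z_i^{a_i}(z_i'')^{b_i}$. Each $h_\gamma$ becomes one after substituting $z_i'=-1/(z_iz_i'')$. Put $m=h_\mu$. Proposition~\ref{prop:eigenvalue} constructs a signed monomial $L$ which, on $V$, is the longitude eigenvalue and satisfies $L^2=h_\lambda$. Let $V_\ell$ be the fibre $L=\ell$. Let $A,B$ be the matrices of exponents of $z,z''$ in $h_1,\dots,h_{N-1},L$, and put
\begin{equation}
\tau(z)=\det\bigl(A\diag(z'')+B\diag(z^{-1})\bigr)\prod_i z_i^{f_i''}(z_i'')^{-f_i}.
\label{eq:tau}
\end{equation}
Up to sign, this is the $1$-loop invariant of \cite{DG} for the longitude. The usual factor $\frac12$ is absorbed by using $L$ in place of $h_\lambda$. Let $\mathcal A\subset\mathbb G_m^2$ be the curve of the $A$-polynomial \cite{CCGLS}, including its abelian component. Its coordinates here are the longitude eigenvalue and the \emph{square} of the meridian eigenvalue.

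Let $F$ be a local field with module $\|\cdot\|$. Give $\Fx$ the measure $d^\times x=dx/\|x\|$ and $\Fh$ the dual measure. The group $\mathsf A=\Fh\times\Fx$ has the pairing $\langle(\xi,x);(\theta,t)\rangle=\xi(t)\theta(x)$.

An angle is a pair $(\dot a,\ddot a)\in\R\times\Fx$. Each tetrahedron has angles $a,b,c$ on the edges $01,02,03$ and on their opposites, with $\dot a+\dot b+\dot c=1$ and $\ddot a\ddot b\ddot c=-1$. Listed by type, they form vectors $\dot\alpha$ and $\ddot\alpha$. We assume they are \emph{balanced}: $h_e(\dot\alpha)=2$ and $h_e(\ddot\alpha)=1$ for all $e$. Positivity will not be needed. Set
\[
\dot\mu=h_\mu(\dot\alpha),\qquad\dot\lambda=h_\lambda(\dot\alpha),\qquad\ell=L(\ddot\alpha)^{-1}.
\]

The angled dilogarithms $\Psi_{a,c}$ and $\bar\Psi_{a,c}$ of \cite[Section~4]{GK} are the cases $\eps=+1$ and $\eps=-1$ of
\begin{equation}
\Psi(\theta,t)=\theta\bigl(C(1-P)\bigr)^{-\eps}\,\|P\|^{\dot c}\,\|1-P\|^{\dot a-1},
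\qquad P=\ddot a^{\eps}t,\quad C=\ddot c^{\,\eps}.
\label{eq:psi}
\end{equation}
The face integral combines them with the Andersen--Kashaev kernel:
\begin{equation}
\Zf=\int_{\mathsf A^{2N}}\prod_i\delta_{\mathsf A}(S_{i0}-S_{i1}+S_{i2})\,
\langle S_{i0};S_{i3}-S_{i2}\rangle^{\eps_i}\,\Psi_i(S_{i3}-S_{i2})\,dS.
\label{eq:face}
\end{equation}
Section~\ref{sec:characters} gives this a value in $[0,\infty]$ by a regularization which reproduces the delta-function rules of \cite[Section~2.2]{GK}.

The $\Fx$-valued edge integral uses the partial Fourier transform of $\Psi$. For a function $p$ on edges, let $\pi_i,\pi_i',\pi_i''$ be its products over the three opposite pairs of tetrahedron $i$, and put
\begin{equation}
(q,q',q'')=(\pi'/\pi'',\ \pi''/\pi,\ \pi/\pi').
\label{eq:q}
\end{equation}
We take the edge integral in the normalization
\begin{equation}
\Ze=\int_{(\Fx)^N/\Fx}\prod_i\|z_i\|^{-\dot\alpha_i''}\|z_i''\|^{\dot\alpha_i}\,
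\delta_F(z_i''+z_i^{-1}-1)\,d^\times p,\qquad z=q/\ddot\alpha.
\label{eq:edge}
\end{equation}
There is one more delta function than there are variables. We read $\Ze$ as a measure in the parameter $m_0=h_\mu(\ddot\alpha)^{-1}$.

\begin{center}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$V,\ V_\ell$ & Gluing scheme and its fibre over $L=\ell$\\
$L,\ m$ & Longitude eigenvalue and meridian holonomy\\
$\tau$ & $1$-loop invariant for the longitude\\
$\mathcal A$ & $A$-polynomial curve in the coordinates $(L,m)$\\
$\cF(G),\ \Phi$ & Face pairs in a group $G$ and their shape map (Section~\ref{sec:pairs})\\
\hline
\end{tabular}
\end{center}

\subsection{Main statements}

\begin{theorem}[Point count]\label{thm:main}
For every local field $F$ and all balanced angles,
\begin{equation}
\Zf=\|\ell\|^{\dot\mu}\sum_{z\in V_\ell(F)}\frac{\|m(z)\|^{-\dot\lambda/2}}{\|\tau(z)\|}.
\label{eq:main}
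\end{equation}
Both sides are $+\infty$ if $\tau$ vanishes at a point of $V_\ell(F)$. Otherwise the sum is finite, and
\begin{equation}
\Ze=\|\ell\|^{\dot\mu}\|m_0\|^{-\dot\lambda/2}\sum_{z\in V_\ell(F)}\frac{\delta_{\Fx}(m(z)/m_0)}{\|\tau(z)\|},
\qquad \Zf=\int_{\Fx}\Ze\,d^\times m_0.
\label{eq:mainedge}
\end{equation}
\end{theorem}

No hypothesis is made on the face matrix, the existence of a strict angle structure, or the characteristic of $F$. Call $\mathcal T$ \emph{tame} if every component of $V_\C$ on which $L$ is nonconstant is a generically reduced curve.

\begin{theorem}[The $A$-polynomial curve]\label{thm:curve}
There is a nonzero $\Delta\in\Z[L]$ such that the following hold when $F$ has characteristic zero and $\Delta(\ell)\ne0$.
\begin{enumerate}
\item One has
\[
\Zf=\sum_{(\ell,m)\in\mathcal A(F)}n(\ell,m)\,\|\ell\|^{\dot\mu}\|m\|^{-\dot\lambda/2},
\qquad n(\ell,m)=\sum_{\substack{z\in V_\ell(F)\\ m(z)=m}}\frac1{\|\tau(z)\|}.
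\]
\item If $\mathcal T$ is tame, then $\Zf$ is finite.
\item If $\mathcal T$ is not tame, then $\Zf=+\infty$ for $F=\C$.
\end{enumerate}
\end{theorem}

Thus the conjectured count holds whenever the integral is finite, and tameness is exactly the condition for generic finiteness over all these fields. Every ordered triangulation of a two-bridge knot exterior is tame (Proposition~\ref{prop:tame}).

\begin{theorem}[Residue fields]\label{thm:residue}
If $\mathcal T$ is tame, $\Delta$ can be chosen with the following property. Let $F$ be non-Archimedean, of any characteristic, with residue field $k$. If $\ell$ and $\Delta(\ell)$ are units in its ring of integers, then
\[
\Zf=\#V_{\bar\ell}(k)
\]
for all balanced real angles, where $\bar\ell\in k$ is the reduction of $\ell$.
\end{theorem}

Corollary~\ref{cor:period} identifies the real periods. Theorem~\ref{thm:torsion} treats all manifolds with one torus boundary component and $H_2(M;\Z)=0$, the admissibility condition of \cite{AK}.

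\subsection{Relation to earlier work and proof structure}
The dilogarithm, the state-integrals and the conjecture are from \cite{GK}, where the evidence consists of examples. The group of face pairs, its shape map, the cocycle on the dual spine and the obstruction in $H^1(X)$ are due to Kambampati \cite{Kam}, who also proves integrality of the lifts and the index-two statement. We reprove the parts we need, with arbitrary coefficients.

Our proof of the duality uses Kashaev's ratio coordinates \cite{Kashaev}. The splitting of face states into edge states and a cohomology class parallels the sectors of Andersen and Kashaev \cite{AKnew}, and the resulting equations are a form of the Ptolemy equations used for the $A$-polynomial by Zickert \cite{Zickert}. For the group $\R$, Ben Aribi and Wong \cite{BW} expressed the face integral through gluing matrices under the FAMED hypothesis. Ming and Wu \cite{MW} proved the conjecture of \cite{DG} relating $\tau$ to adjoint Reidemeister torsion. Their theorem interprets our weights, but we do not use it.

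What is new here is the passage from the local-field integral to face pairs, and the resulting evaluation for all triangulations, including its exact range of convergence.

Sections~\ref{sec:pairs} and~\ref{sec:half} establish the duality, and Section~\ref{sec:eigenvalue} identifies the longitude eigenvalue. Sections~\ref{sec:characters} and~\ref{sec:count} prove Theorem~\ref{thm:main}. The consequences follow in Sections~\ref{sec:generic}--\ref{sec:torsion}.

\begin{example}[The figure-eight knot]\label{ex:eight}
Use the two-tetrahedron triangulation with Thurston's shapes $z,w$. A cyclic relabelling of the types in a tetrahedron changes $\tau$ only by a sign \cite{DG}. The equations are
\[
z(1-z)w(1-w)=1,\qquad L=-z(1-z),\qquad m=w(1-z),
\]
up to the orientations of the peripheral curves. The flattening $(0,0,1)$ in both tetrahedra gives $\tau=\pm(1-2z)(1-2w)$. Since $m^{-1}=z(1-w)$, we have
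\[
\tau^2=(1+4L)(1+4L^{-1})=(2m+2m^{-1}-1)^2.
\]
The second equality is the equation $L+L^{-1}=m^2-m-2-m^{-1}+m^{-2}$ of the $A$-polynomial curve.

Take $\dot\lambda=\dot\mu=0$ and $\operatorname{char}F\ne2$. The fibre $V_\ell$ is given by two quadratic equations with discriminants $1+4\ell$ and $1+4\ell^{-1}$. If both are nonzero squares in $F$, then
\[
\Zf=4\,\|17+4\ell+4\ell^{-1}\|^{-1/2}.
\]
If one of them is not a square, then $\Zf=0$.
\end{example}

\section{Face pairs and the dual-spine cocycle}\label{sec:pairs}
Let $G$ be an abelian group. Following \cite{Kam}, let $\cF(G)$ be the group of pairs $(x,y)$ of $G$-valued functions on faces satisfying
\begin{equation}
x_1=x_0x_2,\qquad y_2=y_1y_3,\qquad x_2/x_3=y_1/y_0
\label{eq:pairs}
\end{equation}
in every tetrahedron. Write $K:\Z^{4N}\to\Z^{3N}$ for the matrix of these equations. Define $\Phi(x,y)=q\in J\otimes G$ by
\begin{equation}
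q_{01}=(x_2/x_3)^{\eps},\qquad q_{03}=(x_0y_3)^{\eps},\qquad q_{02}=(q_{01}q_{03})^{-1},
\label{eq:Phi}
\end{equation}
with equal values on opposite edges.

Give the six edges of one tetrahedron values $p_{jk}\in G$. On a face with corners $j<k<l$, put
\begin{equation}
x=p_{kl}/p_{jl},\qquad y=p_{jk}/p_{jl}.
\label{eq:ratio}
\end{equation}
These values satisfy \eqref{eq:pairs}. Conversely, a local solution of \eqref{eq:pairs} determines $p$ up to a common factor:
\[
(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})=(y_2,\ y_1,\ 1,\ x_3y_1,\ x_2,\ x_1).
\]
In these coordinates
\[
x_2/x_3=\frac{p_{02}p_{13}}{p_{03}p_{12}},\qquad x_0y_3=\frac{p_{01}p_{23}}{p_{02}p_{13}}.
\]
So \eqref{eq:Phi} agrees with \eqref{eq:q} for both signs $\eps$.

\begin{proposition}\label{prop:spine}
There is an exact sequence, natural in $G$,
\begin{equation}
1\longrightarrow G^N/G\longrightarrow\cF(G)\xrightarrow{\ r\ }H^1(M;G)\longrightarrow1,
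\label{eq:sequence}
\end{equation}
where $G^N$ is the group of functions on edges. For every closed normal curve $\gamma$ in the cusp,
\begin{equation}
h_\gamma(\Phi(x,y))=r(x,y)(\gamma).
\label{eq:period}
\end{equation}
In particular, every $h_e$ is trivial on the image of $\Phi$. The kernel of $\Phi$ embeds in $H^1(X;G)$.
\end{proposition}
\begin{proof}
Given $(x,y)$, choose $p$ in each tetrahedron. On a paired face, the two triples of edge values have the same ratios. Crossing the face therefore multiplies all three by one element $r_f$. Going around an edge returns its value to itself, so $r$ is a cocycle on the dual spine. Rescaling the local choices changes $r$ by a coboundary.

The class of $r$ is trivial exactly when the local values can be rescaled to form a function on the edges of $\mathcal T$. That function is unique up to a common factor. Every cocycle occurs: give one occurrence of each edge the value $1$, and use the cocycle to propagate it around the link. This proves \eqref{eq:sequence}.

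In the cusp triangle at vertex $j$, give the side lying in the face $jkl$ the value
\[
s=\frac{p_{kl}}{p_{jk}p_{jl}}.
\]
The sides opposite the corners of types $z,z',z''$ then have values proportional to $\pi,\pi',\pi''$. By \eqref{eq:q}, each arc of $\gamma$ contributes to $h_\gamma$ the value of its exit side divided by that of its entry side. Crossing a face divides $s$ by $r_f$. The product along $\gamma$ telescopes to \eqref{eq:period}.

Finally, suppose $\Phi(x,y)=1$, so that $\pi=\pi'=\pi''$ in each tetrahedron. Then $g(jk)=p_{kl}/p_{jl}$ does not depend on the third vertex $l$. It also agrees across paired faces, and so defines a $1$-cocycle on $X$. This cocycle determines $(x,y)$ by \eqref{eq:ratio}. Since $X$ has one vertex, its $1$-cocycles are its cohomology classes.
\end{proof}

\section{The integral half-longitude}\label{sec:half}
We now use the homology of a knot exterior. One has $H^1(M;G)=G$, by evaluation on $\mu$, and $\lambda$ is null-homologous. Also $H_1(X;\Z)\cong H^2(M;\Z)=0$, so $H^1(X;G)=0$ for every $G$.

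Choose an element of $\cF(\Z)$ whose class takes the value $1$ on $\mu$. Let $v_0\in J$ be its image under $\Phi$, and put $\Lambda=\omega(v_0,\cdot)$.

\begin{proposition}\label{prop:duality}
The map $K$ is surjective, and the sequence
\begin{equation}
0\longrightarrow\cF(\Z)\xrightarrow{\ \Phi\ }J\xrightarrow{(h_1,\dots,h_{N-1},\Lambda)}\Z^N\longrightarrow0
\label{eq:duality}
\end{equation}
is exact. The functional $2\Lambda-h_\lambda$ is an integral combination of $h_1,\dots,h_{N-1}$.
\end{proposition}
\begin{proof}
For every field $k$, the sequence \eqref{eq:sequence} gives $\dim\cF(k)=N$. Hence $K$ has rank $3N$ modulo every prime and is surjective. It follows that $\cF(G)=\cF(\Z)\otimes G$. By Proposition~\ref{prop:spine}, $\Phi$ is injective modulo every prime. Its image is therefore a direct summand of $J$ of rank $N$.

Let $v_e\in J$ be the image of the indicator function of the edge $e$. By \eqref{eq:q}, occurrences of $e$ of types $z,z',z''$ contribute $(0,-1,1)$, $(1,0,-1)$ and $(-1,1,0)$, respectively. Substitution in $\omega$ gives
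\[
\omega(v_e,\cdot)=-h_e.
\]
By \eqref{eq:sequence}, the vectors $v_0,v_1,\dots,v_{N-1}$ are a basis of the image of $\Phi$. Since $\omega$ is unimodular, $\Lambda,h_1,\dots,h_{N-1}$ extend to a basis of $\Hom(J,\Z)$. This proves surjectivity in \eqref{eq:duality}.

Equation \eqref{eq:period} gives $h_\mu(v_0)=1$ and $h_\lambda(v_0)=0$. Thus \eqref{eq:nz} shows that $2\Lambda=h_\lambda$ on the common kernel of the $h_e$. The difference is a rational combination of the $h_j$. Its coefficients are integers because the $h_j$ are part of a basis.

All of $h_e$ and $h_\lambda$ vanish on the image of $\Phi$, so $\Lambda$ does too. The image is a direct summand with the same rank as the kernel in \eqref{eq:duality}, so they are equal.
\end{proof}

The sequence \eqref{eq:duality} splits, and so it stays exact after tensoring with $\Fx$. In particular every $\ell\in\Fx$ arises from balanced angles once $L$ is identified with $\Lambda$, which we do next.

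\section{The longitude eigenvalue}\label{sec:eigenvalue}
The exponent vector $\Lambda$ gives a square root of $h_\lambda$ up to sign. We must show that one sign gives the eigenvalue on all components of $V$ at once.

\begin{proposition}\label{prop:eigenvalue}
There is a signed monomial $L$ whose exponent vector differs from $\Lambda$ by an integral combination of the $h_j$, with the following property. For each $z\in V(\C)$, the holonomy of $z$ lifts to $\mathrm{SL}_2(\C)$. On a common eigenline of the peripheral subgroup, $\lambda$ acts by $L(z)$ and $\mu$ acts by a square root of $m(z)$.
\end{proposition}
\begin{proof}
Treat $z_1,\dots,z_N$ as independent variables. Let $\mathcal G\subset\Q(z)^\times$ be the group of signed monomials, and let $\overline{\mathcal G}$ be its quotient by the $h_e$. Attach to the vertices of tetrahedron $i$ the vectors $(1,0),(0,1),(1,1),(z_i,1)$, in an order giving the prescribed shapes. All their pairwise determinants lie in $\mathcal G$.

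On a face, each of the three vectors is a combination of the other two with coefficients in $\mathcal G$. Hence each face pairing has a matrix $g_f$ taking the three vectors on one side to $\mathcal G$-multiples of those on the other. Its entries are regular where $z_i\ne0,1$, and $\det g_f\in\mathcal G$.

For a closed normal curve $\gamma$ in the cusp, the product $g_\gamma$ of these matrices preserves the line at the vertex being circled. Its eigenvalue $e_\gamma$ on that line lies in $\mathcal G$. Place this line at infinity and develop the cusp triangles along $\gamma$. Comparing the first and last sides gives
\begin{equation}
e_\gamma^2/\det g_\gamma=h_\gamma^{\sigma},
\label{eq:develop}
\end{equation}
where the sign $\sigma=\pm1$ does not depend on $\gamma$.

The product around an edge $e$ preserves the lines at both ends of $e$. Its two eigenvalues have ratio $h_e^{\pm1}$, so they are equal in $\overline{\mathcal G}$. These common values form a $2$-cochain on the dual spine. Since $H^2(M;\overline{\mathcal G})=0$, we can multiply the $g_f$ by elements of $\mathcal G$ to make this cochain trivial. At any point of $V$, the matrices now define a representation of $\pi_1M$ in $\mathrm{GL}_2$.

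The determinants $\det g_f$ form a $1$-cocycle with values in $\overline{\mathcal G}$, and this cocycle is trivial on $\lambda$. Put $L=e_\lambda^\sigma$. By \eqref{eq:develop}, $L^2=h_\lambda$ in $\overline{\mathcal G}$. Proposition~\ref{prop:duality} now gives the assertion about exponents.

At a complex point, twist by a character of $H_1(M)=\Z$ to obtain a representation in $\mathrm{SL}_2(\C)$. The image of $\lambda$ is unchanged. If $\sigma=1$, the vertex line has the required eigenvalues. If $\sigma=-1$, take the other common eigenline; when there is no other, all peripheral eigenvalues are $\pm1$ and the vertex line still works.
\end{proof}

\section{Integrating out the characters}\label{sec:characters}
Let $U_n$ be the ball of radius $\epsilon_n\to0$ about $1\in\Fx$, and put
\[
\rho_n=\vol(U_n)^{-2}\,\mathbf 1_{U_n}*\mathbf 1_{U_n^{-1}}.
\]
This is a nonnegative approximate identity with an integrable Fourier transform. There is $c_0>0$ such that $\rho_n\ge c_0/\vol(U_n)$ on the ball of radius $c_0\epsilon_n$.

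Let $\Omega\subset(\Fx)^d$ be open, let $g:\Omega\to(\Fx)^d$ be analytic, and let $W>0$ be continuous on $\Omega$. Define
\begin{equation}
\int_\Omega W\,\delta(g)=\sup_\varphi\ \liminf_{n\to\infty}\int_\Omega\varphi\,W\prod_j\rho_n(g_j)\,d^\times x,
\label{eq:regular}
\end{equation}
where $\varphi$ runs over continuous compactly supported functions $\Omega\to[0,1]$.

\begin{lemma}\label{lem:delta}
With the convention $1/0=+\infty$,
\[
\int_\Omega W\,\delta(g)=\sum_{g(x)=1}\frac{W(x)}{\|\det(\partial\log g/\partial\log x)\|}.
\]
\end{lemma}
\begin{proof}
If every solution is nondegenerate, only finitely many lie in the support of $\varphi$. The inverse function theorem and a change of variables near each give the formula. This case is the rule stated in \cite[Section~2.2]{GK}.

At a degenerate solution, choose local coordinates in which the differential of $g$ kills the last coordinate vector. Consider the box in which the last coordinate has size at most $R\epsilon_n$ and the others have size at most $c_1\epsilon_n$. For a small $c_1$ independent of $R$, and for all large $n$, every $g_j$ maps this box into the ball of radius $c_0\epsilon_n$. Indeed, the nonlinear terms are $O(R^2\epsilon_n^2)$. The lower limit in \eqref{eq:regular} is thus bounded below by a quantity which tends to infinity with $R$.
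\end{proof}

Two operations preserve the sum in Lemma~\ref{lem:delta}. One is an integrally invertible monomial change of variables or equations, allowing translations of the variables. The other adds or removes a variable $v$ together with an equation $v^{\pm1}\psi=1$, where $\psi$ is a function of the other variables. Both give a bijection of solutions and change the logarithmic Jacobian only by a sign.

We can now define \eqref{eq:face}. Write $S_f=(\xi_f,x_f)$, and factor $\delta_{\mathsf A}$ into its two components. In each tetrahedron, write
\[
\delta_{\Fh}(\xi_0-\xi_1+\xi_2)=\int_{\Fx}(\xi_0-\xi_1+\xi_2)(w^{\eps})\,d^\times w.
\]
Replace each $\delta_{\Fx}$ by $\rho_n$, and insert a factor $\widehat\rho_n(\xi_f)$ for each face. Insert also a cutoff $\varphi(x,w)$ with compact support in the set where all $P_i\ne1$. The resulting integral converges absolutely. We define $\Zf$ by taking the limits as in \eqref{eq:regular}.

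\begin{proposition}\label{prop:characters}
Put $P_i=\ddot a_i^{\eps_i}x_{i3}/x_{i2}$ and $Q_i=x_{i0}y_{i3}/C_i$. Then $\Zf$ is the integral \eqref{eq:regular} in the variables $(x,y)\in(\Fx)^{4N}$, with the equations \eqref{eq:pairs}, the equations
\begin{equation}
Q_i/(1-P_i)=1,
\label{eq:ptolemy}
\end{equation}
and the weight $W=\prod_i\|P_i\|^{\dot c_i}\|1-P_i\|^{\dot a_i-1}$.
\end{proposition}
\begin{proof}
In one tetrahedron, put $t=x_3/x_2$. By \eqref{eq:psi}, the part of the integrand that involves the characters is the $\eps$-th power of
\[
(\xi_0-\xi_1+\xi_2)(w)\cdot\xi_0(t)\cdot(\xi_3-\xi_2)\Bigl(\frac{x_0}{C(1-P)}\Bigr).
\]
Define four local quantities
\begin{equation}
y_1=w,\qquad y_0=ty_1,\qquad y_3=C(1-P)/x_0,\qquad y_2=y_1y_3.
\label{eq:y}
\end{equation}
The character factor becomes
\[
\prod_{k=0}^3\xi_k(y_k)^{\eps(-1)^k}.
\]
The two occurrences of a face have opposite exponents. Integration over $\xi_f$ therefore gives $\rho_n$ evaluated on the ratio of their two values of $y$.

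We have reached an integral of the form \eqref{eq:regular} in the $3N$ variables $(x,w)$. Adjoin $y_{i0},y_{i2},y_{i3}$ as variables, using \eqref{eq:y}. Then use the $2N$ equations from the faces to eliminate one of the two values of $y$ on each face. The remaining equations are \eqref{eq:pairs} and \eqref{eq:ptolemy}.
\end{proof}

\section{The point count}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K$ is surjective over $\Z$, the equations \eqref{eq:pairs} can be eliminated by the two operations above. The remaining variables are coordinates on $\cF(\Fx)\cong(\Fx)^N$. Put
\[
z=\Phi(x,y)/\ddot\alpha,
\]
so that $z_iz_i'z_i''=-1$. By Propositions~\ref{prop:duality} and~\ref{prop:eigenvalue}, this identifies $\cF(\Fx)$ with the set
\begin{equation}
h_1(z)=\dots=h_{N-1}(z)=1,\qquad L(z)/\ell=1.
\label{eq:coset}
\end{equation}
The sequence \eqref{eq:duality} splits. Hence the same operations allow us to use all $2N$ variables $z_i,z_i''$, with \eqref{eq:coset} as additional equations.

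It remains to rewrite \eqref{eq:ptolemy} and the weight. Equation \eqref{eq:Phi} gives
\[
\begin{array}{c|ccc}
&P&Q&\dot c\\\hline
\eps=+1&z^{-1}&z''&\dot\alpha''\\
\eps=-1&z&1/z'=-zz''&\dot\alpha'
\end{array}
\]
In both cases $Q/(1-P)=z''/(1-z^{-1})$. At a solution, the weight of the tetrahedron is $\|z\|^{-\dot\alpha''}\|z''\|^{\dot\alpha-1}$. For $\eps=-1$ this uses $\dot\alpha+\dot\alpha'-1=-\dot\alpha''$.

Eliminate $z_i''$. The solutions are now exactly the points of $V_\ell(F)$. Since $d\log z''/d\log z=z^{-1}/z''$, the logarithmic Jacobian of \eqref{eq:coset} is
\[
\det\bigl(A\diag(z'')+B\diag(z^{-1})\bigr)\prod_i(z_i'')^{-1}.
\]
By Lemma~\ref{lem:delta} and \eqref{eq:tau}, a point $z$ contributes
\[
\frac1{\|\tau(z)\|}\prod_i\|z_i\|^{f_i''-\dot\alpha_i''}\|z_i''\|^{\dot\alpha_i-f_i}
=\frac{\exp\omega(\dot\alpha-f,\ \log\|z\|)}{\|\tau(z)\|}.
\]
The vectors $\dot\alpha-f$ and $\log\|z\|$ lie in $J\otimes\R$ and are killed by every $h_e$. Thus \eqref{eq:nz} gives
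\[
\omega(\dot\alpha-f,\ \log\|z\|)=\dot\mu\log\|\ell\|-\tfrac12\dot\lambda\log\|m(z)\|.
\]
This proves \eqref{eq:main}. If $\tau$ does not vanish on $V_\ell(F)$, these points are isolated points of a scheme of finite type over $F$, so there are finitely many.

For the edge integral, note that
\[
\|z''\|^{\dot\alpha}\,\delta_F(z''+z^{-1}-1)=\|z''\|^{\dot\alpha-1}\,\delta_{\Fx}\bigl(z''/(1-z^{-1})\bigr).
\]
Its integrand is therefore the one just obtained. Replace $\ddot\alpha$ by $\ddot\alpha/s^{v_0}$, with $s\in\Fx$. This fixes $\ell$ and multiplies $m_0$ by $s$. By \eqref{eq:sequence}, the edge variables $p$ together with $s$ are monomial coordinates on $\cF(\Fx)$. By \eqref{eq:period}, $m(z)$ equals the new value of $m_0$. Pairing $\Ze$ with a test function $\psi(m_0)$ consequently gives the sum \eqref{eq:main} with an extra factor $\psi(m(z))$. This is \eqref{eq:mainedge}.
\end{proof}

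\section{Generic fibres and real periods}\label{sec:generic}
\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The components of $V_\C$ on which $L$ is constant lie over finitely many algebraic numbers. Include these among the roots of $\Delta$.

The peripheral eigenvalue pairs of all $\mathrm{SL}_2(\C)$ representations lie in the union of the $A$-polynomial curve and a finite set \cite{CCGLS}. By Proposition~\ref{prop:eigenvalue}, each remaining component is therefore mapped into $\mathcal A$ by $(L,m)$. This inclusion is defined over $\Q$, so it holds over every field of characteristic zero. Grouping the terms of \eqref{eq:main} by $m$ proves (1).

Consider a component on which $L$ is nonconstant. If it is a generically reduced curve, then $dh_1,\dots,dh_{N-1}$ are independent at its general point, and $dL$ is nonzero on their common kernel. Hence $\tau$ has only finitely many zeros on it. Adding their values of $L$ to the roots of $\Delta$ proves (2).

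Conversely, $V$ is a smooth curve near any point where $\tau\ne0$. So $\tau$ vanishes identically on a component which is not a generically reduced curve. The function $L$ omits only finitely many values on that component, all algebraic. Adding these to the roots of $\Delta$ proves (3).
\end{proof}

\begin{corollary}[Real periods]\label{cor:period}
Let $\mathcal T$ be tame, let $F=\R$, and let $V^\circ\subset V$ be the smooth curve on which $\tau\ne0$. Then, in $[0,\infty]$,
\[
\int_{\R^\times}\Zf\,d^\times\ell=\int_{V^\circ(\R)}|L|^{\dot\mu}\,|m|^{-\dot\lambda/2}\,\Bigl|\frac{dL}{L\tau}\Bigr|.
\]
Each component of $V^\circ$ maps with finite degree to a component of $\mathcal A$. For $\dot\lambda=\dot\mu=0$ the right side, when finite, is a period of a differential defined over $\Q$.
\end{corollary}
\begin{proof}
The map $L:V^\circ\to\mathbb G_m$ is \'etale, and $V_\ell\subset V^\circ$ for all but finitely many $\ell$. Integrate \eqref{eq:main} and change variables.
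\end{proof}

Tameness can be checked without reference to the triangulation.

\begin{proposition}\label{prop:tame}
Suppose that $\dim H^1(M;\Ad\rho)\le1$ for every irreducible $\rho:\pi_1M\to\mathrm{SL}_2(\C)$ with $\operatorname{tr}\rho(\lambda)$ outside a fixed finite set. Then every ordered triangulation of $M$ is tame. This applies to all two-bridge knots.
\end{proposition}
\begin{proof}
Let $z$ be a general point of a component on which $L$ is nonconstant. Then $L(z)\ne\pm1$. Its holonomy $\rho$ is irreducible, because a reducible representation has longitude eigenvalue $1$.

The matrices in Proposition~\ref{prop:eigenvalue} turn a tangent vector to $V$ into a first-order deformation of $\rho$. Suppose its class in $H^1(M;\Ad\rho)$ is zero. After conjugation, the projective representation is then constant to first order. Each developed vertex is an eigenline of a conjugate of $\rho(\lambda)$, whose eigenvalues are distinct. These lines, and hence the shapes, are also constant. Thus $T_zV$ embeds in $H^1(M;\Ad\rho)$. Every component of $V$ has dimension at least one, so $V$ is a smooth curve at $z$.

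For a two-bridge knot, the irreducible representations are parametrized by Riley's plane curve \cite{Riley84}. Where the meridian has distinct eigenvalues, his normal form also applies to first-order deformations, and embeds $H^1(M;\Ad\rho)$ in the tangent space of that curve. Its equation is monic up to sign in the second variable, with simple roots when the meridian is parabolic \cite{Riley72}. The curve is therefore reduced, and only finitely many of its points are singular or parabolic.
\end{proof}

\section{Reduction to residue fields}\label{sec:residue}
\begin{proof}[Proof of Theorem~\ref{thm:residue}]
Let $\mathcal R$ be the coordinate ring of $V$. It is a finitely generated algebra over $\Z[L^{\pm1}]$. By tameness and the proof of Theorem~\ref{thm:curve}, $\mathcal R\otimes\Q(L)$ is finite-dimensional and $\tau$ is invertible in it. Hence each of the generators $z_i^{\pm1},(1-z_i)^{-1}$ satisfies a monic equation over $\Q(L)$.

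Clear the denominators in these equations and in the equation for $\tau^{-1}$. After enlarging $\Delta$, the ring $\mathcal R[1/\Delta]$ is finite over $\Z[L^{\pm1},1/\Delta]$, and $\tau$ is a unit in it.

Let $\mathcal O$ be the ring of integers of $F$, and suppose $\ell,\Delta(\ell)\in\mathcal O^\times$. Finiteness gives $V_\ell(F)=V_\ell(\mathcal O)$. At each of these points $m$ and $\tau$ are units, so every term of \eqref{eq:main} equals $1$. The Jacobian of \eqref{eq:coset} is invertible on $V_{\bar\ell}$. Hensel's lemma therefore makes the reduction $V_\ell(\mathcal O)\to V_{\bar\ell}(k)$ a bijection.
\end{proof}

Summing over the residue classes gives the number of $k$-points of the curve $V\smallsetminus\{\Delta=0\}$. The face integrals over the unramified extensions of $\Q_p$ thus determine the zeta function of this curve modulo $p$.

\section{Torsion in first homology}\label{sec:torsion}
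Now let $M$ be any compact oriented manifold with one torus boundary component and $H_2(M;\Z)=0$. Choose a peripheral basis $(\mu,\lambda)$ in which $\lambda$ has finite order $d$ in $H_1(M;\Z)$. A half-longitude need not exist. We therefore define $\tau$ as one half of \eqref{eq:tau}, with the exponents of $h_\lambda$ in the last row. Put $\Gamma=\Phi(\cF(\Fx))$.

\begin{theorem}\label{thm:torsion}
If $F$ has characteristic zero, there is a constant $\kappa>0$, depending only on $\mathcal T$ and $F$, such that for all balanced angles
\[
\Zf=\kappa\,\|h_\lambda(\ddot\alpha)\|^{-\dot\mu/2}
\sum_{\substack{z\in V(F)\\ \ddot\alpha z\in\Gamma}}\frac{\|m(z)\|^{-\dot\lambda/2}}{\|\tau(z)\|}.
\]
Every point in the sum satisfies $h_\lambda(z)^d=h_\lambda(\ddot\alpha)^{-d}$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:spine} and~\ref{prop:characters} used no homological hypothesis. Here $H^1(M;\Q)=\Q$, and $H_1(X;\Z)\cong H^2(M;\Z)$ is finite. Consequently $K$ has rank $3N$ over $\Q$, and the kernel of $\Phi$ on $\cF(\Fx)$ is finite. By \eqref{eq:period} and Lemma~\ref{lem:nz}, $\Phi$ maps $\cF(\Q)$ isomorphically onto the common kernel of the $h_e$ and $h_\lambda$. Equation \eqref{eq:period} also gives $h_\lambda^d=1$ on $\Gamma$.

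As in Section~\ref{sec:count}, the solutions in Proposition~\ref{prop:characters} map onto the points $z\in V(F)$ with $\ddot\alpha z\in\Gamma$. Each fibre is a coset of $\ker\Phi$. On logarithmic tangent spaces, the eliminations in that section are constant linear changes which are now invertible over $\Q$. They multiply every Jacobian by the same nonzero rational number. The calculation of the weights by \eqref{eq:nz} is unchanged.
\end{proof}

\section{A numerical check and remaining questions}\label{sec:checks}
\subsection{The figure-eight period}
Take $F=\R$ in Example~\ref{ex:eight}. Both discriminants are positive exactly when $\ell>0$. Substituting $\ell=e^{2u}$ gives
\[
\int_{\R^\times}\Zf\,d^\times\ell
=16\int_0^\infty\frac{du}{\sqrt{25+16\sinh^2u}}
=\frac{16}5\,\mathbf K\Bigl(\frac35\Bigr)=5.60241\ldots,
\]
where $\mathbf K$ is the complete elliptic integral as a function of the modulus. The introduction of \cite{GK} reports the value $5.60241216\ldots$ for this knot, obtained from the $\widehat{\R^\times}$-valued edge integral. The agreement tests both our normalization and the choice of the square root $L$.

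\subsection{Questions left open}
A triangulation can miss components of the character variety \cite{Segerman}. The weight $n(\ell,m)$ is zero at points of $\mathcal A$ which are not reached by $V(F)$. We have not shown that $\Zf$ is independent of $\mathcal T$, and formula \eqref{eq:main} shows what such a statement would have to control.

The regularization \eqref{eq:regular} removes the cutoff last. Removing it first might retain solutions of nearby unbalanced equations which escape to ideal points. We do not analyse that limit. Nor do we prove convergence of the Mellin--Barnes integrals which define the $\Fh$-valued edge theory of \cite{GK}; Corollary~\ref{cor:period} concerns the period side only.

\appendix
\section{Verification status}
This paper was written by an AI system. Its arguments have not been independently refereed or formally verified. The calculations in Example~\ref{ex:eight} and Section~\ref{sec:checks} were made without software, and no proof depends on them.

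\end{document}
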